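\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PBD}{\mathrm{PBD}}
\newcommand{\Pn}{\mathrm{Pn}}
\newcommand{\bF}{\bar F}
\newcommand{\tM}{\widetilde M}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\De}{\Delta}

\begin{document}

\title{Sharp Stein's factors for polynomial birth-death approximation in Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Wasserstein Stein's factors of the polynomial birth-death (PBD) distribution with birth rate $a$ and death rates $i+bi(i-1)$. The factor for the second difference is found in closed form. For the first difference we obtain the correct order for all parameter values, which is smaller than the bound of Xia \& Zhang~(2009) by the square root of the mean when the mean is large, and a uniform asymptotic formula. We also show that, for every $a$, this factor is largest in the Poisson case $b=0$, and that it is at most $1\wedge C_1a^{-1/2}$ with the best possible constant $C_1=0.8034\ldots$. This solves a problem of Xia \& Zhang and improves the known bounds for Poisson approximation.
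\end{abstract}

\section{Introduction and the main results.}

An error bound obtained by Stein's method has two ingredients: an expansion for the random variable under study, and estimates, called Stein's factors, that depend only on the approximating distribution and the metric. For Poisson approximation the method goes back to Chen~(1975); see Barbour, Holst \& Janson~(1992). Brown \& Xia~(2001) extended it to the equilibrium laws of birth-death processes with polynomial rates, the PBD distributions, and showed that a quadratic term in the death rate can improve the order of approximation in total variation. We consider the Wasserstein distance
$$
d_W(\mathcal P,\mathcal Q)=\sup_{f\in\F}\Big|\int f\,d\mathcal P-\int f\,d\mathcal Q\Big|
$$
on $\Z_+=\{0,1,2,\dots\}$, where $\F=\{f:\|\De f\|\le1\}$, $\De f(k)=f(k+1)-f(k)$ and $\|\cdot\|$ is the supremum norm. Stein's factors for $d_W$ were obtained by Barbour \& Xia~(2006) and Liao, Ma \& Xia~(2020) for the Poisson distribution, by Xia \& Zhang~(2009) for the PBD distribution with quadratic death rates, and by Barbour, Gan \& Xia~(2015) for the negative binomial distribution. Cloez \& Delplancke~(2019) gave a general approach through intertwinings. For recent work with indicator test functions, see DeSalvo~(2026) and Eichelsbacher~(2026).

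Let $\al,\be>0$ and $\be_k=k(k+\be-1)$. Throughout, $X$ has the distribution $\PBD(\al;0,\be,1)$, whose probabilities $\pi_k$, $k\in\Z_+$, are determined by
\begin{equation}\label{balance}
\al\pi_k=\be_{k+1}\pi_{k+1}.
\end{equation}
This is also known as the Bessel distribution [Yuan \& Kalbfleisch~(2000)]. We write $\mu=\E X$, $F(k)=\P(X\le k)$ and $\bF(k)=\P(X\ge k)$. For $f\in\F$, let $g_f$ solve Stein's equation
\begin{equation}\label{stein}
\al g_f(i+1)-\be_ig_f(i)=f(i)-\E f(X),\qquad i\in\Z_+,
\end{equation}
with $g_f(0)=g_f(1)$, and put $M_r=\sup_{f\in\F}\|\De^rg_f\|$. Theorem~1.1 of Xia \& Zhang~(2009) states that $M_0=\mu/\al$ and
\begin{align}
M_1&\le\Big(\frac1{\be+1}+\frac{\al+2}{\al(\al+2)+2\be(\al+\be+1)}\Big)\wedge\Big(\frac1{\sqrt\al}+\frac1\al\Big),\label{XZ1}\\
M_2&\le\frac2\al+\frac1{\al+\be(1+\be+\al/2)}\le\frac3\al.\label{XZ2}
\end{align}
We know of no later improvement of these two estimates. Our first theorem gives the order of $M_1$ and the value of $M_2$. To state it, let $X_\al$ have probabilities proportional to $\al^k/(k!(k-1)!)$, $k\ge1$, which is the limit law of $X$ as $\be\downarrow0$, and define
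$$
C_2=2+\sup_{\al>0}\frac2\al\big(\E|X_\al-2|-1\big).
$$

\begin{thm}\label{thm1}
For all $\al,\be>0$,
\begin{gather}
\frac{\mu\wedge\sqrt\mu}{4\al}\le M_1\le\frac{\mu\wedge\sqrt\mu}{\al},\label{est1}\\
M_2=\frac2\al+\frac2{\al^3}\Big\{(\al+\be+\be^2)\big(\mu-2\bF(2)\big)-\al(1+\be)\Big\},\label{est2}\\
\bF(1)\le\al M_2\le C_2\wedge\tfrac{11}5\bF(1).\label{est3}
\end{gather}
The constant $1$ in the upper bound of \eqref{est1} and the constant $C_2$ are best possible, and $2.183<C_2\le2.2$.
\end{thm}

We shall see that $1-e^{-\mu}\le\bF(1)\le1\wedge\mu$. Hence $\al M_r$ is of order $\mu\wedge\mu^{1-r/2}$ for $r=0,1,2$, uniformly in the parameters. By comparison, for large $\mu$ the right side of \eqref{XZ1} is of order $\mu/\al$.

The Poisson distribution $\Pn(a)$ is included if we use the parametrization $\PBD(a;0,1,b)$, $a>0$, $b\ge0$, with birth rate $a$ and death rates $k+bk(k-1)$. Denote its Stein's factors by $\tM_r(a,b)$. For $b>0$ we have $a=\al/\be$, $b=1/\be$ and $a\tM_r(a,b)=\al M_r$. Barbour \& Xia~(2006) proved that
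\begin{equation}\label{BX}
\tM_1(a,0)\le1\wedge\frac8{3\sqrt{2ea}}\le1\wedge\frac{1.1437}{\sqrt a}.
\end{equation}
Liao, Ma \& Xia~(2020) lowered the constant to $1.064$, and showed that $\tM_1(a,0)=2(e^{-a}+a-1)/a^2$ for $a\le1$. Xia \& Zhang~(2009, after Remark~1.3) asked for a bound on $\tM_1(a,b)$ that reduces to \eqref{BX} at $b=0$. The next theorem shows that every bound for $b=0$ holds for all $b$, and it identifies the best constant.

\begin{thm}\label{thm2}
For all $a>0$ and $b\ge0$,
\begin{equation}\label{est4}
\tM_1(a,b)\le\tM_1(a,0)\le1\wedge\frac{C_1}{\sqrt a},\qquad
C_1:=\max_{\la>0}\frac{2(e^{-\la}+\la-1)}{\la^{3/2}}=0.8034\ldots.
\end{equation}
The bound $C_1/\sqrt a$ is attained at $b=0$ and $a=2.149\ldots$, the positive root of $(3-a)e^a=3+2a$.
\end{thm}

We have no closed form for $M_1$, but $\al M_1$ can be determined up to a bounded error.

\begin{thm}\label{thm3}
Let $s=\al^{1/2}(\be^2+4\al)^{-1/4}=a^{1/2}(1+4ab)^{-1/4}$. For all $\al,\be>0$,
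\begin{equation}\label{est5}
\big|\al M_1-\sqrt{2/\pi}\,s\big|\le3.
\end{equation}
\end{thm}

Here $\sqrt{2/\pi}=0.7978\ldots$ is the constant in the corresponding factor for normal approximation [Chen, Goldstein \& Shao~(2011), Lemma~2.4]. For fixed $\be$ and $\al\to\infty$, we get $M_1\sim\pi^{-1/2}\al^{-3/4}$, whereas \eqref{XZ1} gives $O(\al^{-1/2})$. The constants $1/4$ in \eqref{est1} and $3$ in \eqref{est5} have not been optimized.

As an application, let $W$ be a sum of independent Bernoulli variables with means $p_1,\dots,p_n$. Put $\la_r=\sum_jp_j^r$ and $\theta_r=\la_r/\la_1$.

\begin{cor}
Suppose that $\la_1^2/\la_2\ge1+2\la_1$, and set $\be=\la_1^2/\la_2-1-2\la_1+2\la_3/\la_2$ and $\al=\be\la_1+\la_1^2-\la_2$. Then
$$
d_W\big(\mathcal L(W),\PBD(\al;0,\be,1)\big)\le C_2\Big(\theta_3+\frac{2\theta_2\la_2}{\la_1-\la_2-(1+\theta_2)\theta_2}\Big).
$$
\end{cor}

\begin{proof}
In the proof of their Theorem~1.4, Xia \& Zhang~(2009) bound the left side by $\al M_2$ times the expression in brackets. We use \eqref{est3} in place of \eqref{XZ2}.
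\end{proof}

\begin{rem}
Theorem~\ref{thm2} has no analogue for the second difference. Indeed, $a\tM_2(a,0)\le2$ [Barbour \& Xia~(2006)], while $\sup_{a,b}a\tM_2(a,b)=C_2>2$.
\end{rem}

\begin{rem}
Nor does Theorem~\ref{thm2} extend to death rates of arbitrary degree. Take birth rate $a$ and death rates $k+bk(k-1)\cdots(k-m)$. As $b\to\infty$, formula \eqref{D1} below, with $i=m$, shows that the lower limit of the first difference factor is at least $1-a/m$. For $a\ge1$ and large $m$, this exceeds $C_1/\sqrt a$.
\end{rem}

\section{The proofs.}

We start from the explicit solution of Brown \& Xia~(2001). The reduction to one extremal test function for each $i$ is as in Barbour \& Xia~(2006) and Xia \& Zhang~(2009), but we use no couplings. Formulas \eqref{kernel}--\eqref{D11} need only \eqref{balance} and that $\be_k$ is strictly increasing with $\be_0=0$. In particular they apply to $\Pn(\la)$, with $\al=\la$ and $\be_k=k$.

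Put $e_i^+=F(i)/(\al\pi_i)$ and $e_i^-=\bF(i)/(\al\pi_{i-1})$. By \eqref{balance} and \eqref{stein}, $\al\pi_{i-1}g_f(i)$ is the covariance of $f(X)$ and $\mathbf 1_{\{X<i\}}$. So, for $i\ge1$,
\begin{equation}\label{kernel}
g_f(i)=-\sum_{j\ge0}K(i,j)\De f(j),\qquad
K(i,j)=\begin{cases}e_i^-F(j),&j\le i-1,\\ e_{i-1}^+\bF(j+1),&j\ge i-1.\end{cases}
\end{equation}
With differences taken in $i$, it follows that
$$
D_r(i):=\sup_{f\in\F}|\De^rg_f(i)|=\sum_j|\De^rK(i,j)|,\qquad
\De^rg_{f_1}(i)=\sum_j\De^rK(i,j),
$$
where $f_1(k)=-k$. Since $\De g_f(0)=0$, we have $M_1=\sup_{i\ge1}D_1(i)$. For fixed $i\ge1$, write
$$
S=\E(i-X)_+,\quad T=\E(X-i)_+,\quad P=\E(\be_i-\be_X)_+,\quad Q=\E(\be_X-\be_i)_+.
$$
By \eqref{balance}, $P=\be_iF(i-1)-\al F(i-2)$ and $Q=\al\bF(i-1)-\be_i\bF(i)$, whence
\begin{equation}\label{wronsk}
\De e_{i-1}^+=\frac P{\al^2\pi_{i-1}},\qquad \De e_i^-=-\frac Q{\al^2\pi_{i-1}},\qquad QF(i-1)+P\bF(i)=\al\pi_{i-1}.
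\end{equation}
Now $\De K(i,j)$ equals $\De e_i^-F(j)$ for $j<i$ and $\De e_{i-1}^+\bF(j+1)$ for $j\ge i$. Therefore
\begin{equation}\label{D1}
\al D_1(i)=\frac{QS+PT}{\al\pi_{i-1}},\qquad \al\De g_{f_1}(i)=\frac{PT-QS}{\al\pi_{i-1}}.
\end{equation}
The last identity in \eqref{wronsk} shows that $\al D_1(i)$ is a weighted harmonic mean of $m_-=\E(i-X\mid X<i)$ and $m_+=\E(X-i\mid X\ge i)$:
\begin{equation}\label{harm}
\al D_1(i)=\frac{\rho_-+\rho_+}{\rho_+/m_-+\rho_-/m_+},\qquad \rho_-=\frac PS,\quad\rho_+=\frac QT.
\end{equation}
At $i=1$, \eqref{D1} reads
\begin{equation}\label{D11}
\al D_1(1)=\bF(1)+\frac{\be_1}\al\E(X-2)_+=\sum_{k\ge1}\pi_k\Big(1+\frac{\be_1(k-1)}{\be_{k+1}}\Big).
\end{equation}

We often use two elementary facts. If the ratios of successive probabilities of two distributions are ordered, then so are their means (the likelihood ratio order). Also, since $(c-1)/c\le\log c$,
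\begin{equation}\label{elem}
1+\theta(c-1)/c\le c^\theta,\qquad c\ge1,\ \theta>0.
\end{equation}

From now on $\be_k=k(k+\be-1)$, so that $\be_l-\be_j=(l-j)(l+j+\be-1)$. The following formula gives a short proof of Lemma~2.2 of Xia \& Zhang~(2009).

\begin{lem}\label{lemg}
For $i\ge1$, $g_{f_1}(i)=\E(X+i+\be-1)^{-1}$. In particular, $\De^2g_{f_1}$ is decreasing on $i\ge1$, and $0\le-\al\De g_{f_1}(i)\le1$.
\end{lem}

\begin{proof}
Call the expectation $G(i)$. By \eqref{balance}, $\al G(1)=\mu$ and, for $i\ge1$,
$$
\al G(i+1)-\be_iG(i)=\E\frac{\be_X-\be_i}{X+i+\be-1}=\mu-i.
$$
So $G$ solves \eqref{stein} with $f=f_1$. It is completely monotone, and \eqref{balance} gives $-\al\De G(1)=\E\{X/(X+\be)\}\le1$.
\end{proof}

\subsection{The proof of \eqref{est1}.}

For the upper bound we show that $\al D_1(i)\le\E\sqrt X$, which is at most $\mu\wedge\sqrt\mu$. Fix $i\ge1$. We have
$$
QS+PT=\sum_{j<i<l}(l-i)(i-j)(l+j+2i+2\be-2)\pi_j\pi_l.
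$$
Group the terms according to the value $N=i+k$ of $j+l$, where $k\ge1$. In the $k$th group, $0\le j<n:=i\wedge k$. Put
$$
h_j=(k-j)(i-j),\qquad w_j=(\be_{N-j}-\be_j)\pi_j\pi_{N-j},\qquad c=\frac{N+\be-2}{k+\be-1}\ge1.
$$
By \eqref{balance}, the following sum telescopes for all integers $L>r\ge0$:
\begin{equation}\label{tele}
\sum_{j=0}^r(\be_{L-j}-\be_j)\pi_j\pi_{L-j}=\al\pi_r\pi_{L-r-1}.
\end{equation}
As $\pi_j/\pi_{j-1}$ is decreasing, this gives $\sum_{j<n}w_j=\al\pi_{n-1}\pi_{N-n}\le\al\pi_{i-1}\pi_k$. Next, $h_n=0$ and $h_r-h_{r+1}=N-1-2r=(\be_{N-1-r}-\be_r)/(N+\be-2)$. Summing by parts, and using \eqref{tele} with $L=N$ and then with $L=N-1$, we get
$$
\sum_{j<n}h_jw_j=\al\sum_{r<n}(N-1-2r)\pi_r\pi_{N-1-r}=\frac{\al^2\pi_{i-1}\pi_{k-1}}{N+\be-2}=\al\pi_{i-1}\pi_k\,\frac kc.
$$
Since $N-2j\ge2\sqrt{h_j}$, the sum of the $k$th group is
$$
\frac{N+2i+2\be-2}{N+\be-1}\sum_{j<n}\frac{h_jw_j}{N-2j}\le\Big(1+\frac{i-k}{2(N+\be-1)}\Big)\sum_{j<n}\sqrt{h_j}\,w_j.
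$$
The bracket is at most $1+(c-1)/(2c)\le\sqrt c$. By the Cauchy--Schwarz inequality, the last sum is at most $\al\pi_{i-1}\pi_k\sqrt{k/c}$. Summing over $k$ and using \eqref{D1} gives $\al D_1(i)\le\E\sqrt X$.

By \eqref{D11}, $\al M_1\ge\bF(1)$. If $\be=\al^2$ and $\al\to0$, then $\bF(1)\to1$ and $\mu\to1$, so the constant $1$ cannot be reduced. The lower bound uses the next lemma, in which $\sigma^2$ is the variance of $X$.

\begin{lem}\label{lemlow}
We have $\bF(1)\ge1-e^{-\mu}$,
\begin{equation}\label{moments}
\mu(\mu+\be-1)=\al-\sigma^2,\qquad \frac\al{2\mu+\be}\le\sigma^2\le\mu,
\end{equation}
and $\al M_1\ge\sqrt{2/\pi}\,\sigma-0.82$.
\end{lem}

\begin{proof}
The generating function of $X$ is proportional to
$$
\sum_{k\ge0}\frac{(\al z)^k}{k!\,\be(\be+1)\cdots(\be+k-1)}=\prod_{n\ge1}\Big(1+\frac{4\al z}{j_n^2}\Big),
$$
where $j_n$ are the positive zeros of the Bessel function $J_{\be-1}$ [Watson~(1944), \S\S15.25 and 15.41]. So $X$ is a sum of independent Bernoulli variables. Hence $\pi_0\le e^{-\mu}$, $\E(X-\mu)^3\le\sigma^2\le\mu$ and $|\E e^{\mathrm itX}|\le e^{-\sigma^2(1-\cos t)}$. By \eqref{balance}, $\E\be_X=\al$ and
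$$
\al=\mathrm{Cov}(X,\be_X)=\E(X-\mu)^3+(2\mu+\be-1)\sigma^2,
$$
which gives \eqref{moments}.

Choose $i\ge0$ and $\theta\in[0,1]$ with $\theta\be_i+(1-\theta)\be_{i+1}=\al$. The same convex combination of \eqref{stein} at $i$ and $i+1$ is
$$
\theta\be_i\De g_f(i)+(1-\theta)\al\De g_f(i+1)=\theta f(i)+(1-\theta)f(i+1)-\E f(X).
$$
As $\be_i\le\al$, the choice $f(k)=-|k-i-\frac12|$ yields $\al M_1\ge\frac12(\E|X-i|+\E|X-i-1|)-\frac12$. For any integer $m$, the substitution $u=2\sin(t/2)$ gives
$$
\E|X-m|=\frac1\pi\int_0^\pi\frac{1-\E\cos t(X-m)}{1-\cos t}\,dt\ge\frac2\pi\int_0^2\frac{1-e^{-\sigma^2u^2/2}}{u^2}\,du\ge\sqrt{\frac2\pi}\,\sigma-\frac1\pi.
$$
Finally, $\frac12+\frac1\pi<0.82$.
\end{proof}

If $\mu\le15$, then $\al M_1\ge1-e^{-\mu}\ge(\mu\wedge\sqrt\mu)/4$. If $\mu>15$, then \eqref{moments} gives $\sigma^2\ge(\mu-1)/2$, so $\al M_1\ge\sqrt{(\mu-1)/\pi}-0.82\ge\sqrt\mu/4$. This proves \eqref{est1}.\qed

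\subsection{The proofs of \eqref{est2} and \eqref{est3}.}

We show that the supremum defining $M_2$ is attained at $i=1$. The main step is to strengthen the convexity of $e^+$ proved in Lemma~2.3 of Xia \& Zhang~(2009).

\begin{lem}\label{lemconv}
Let $z_n=\al\De^2e_n^+$. Then $z_0=2(\al+\be+\be^2)/\al^2$ and $z_n\bF(n+2)\ge z_0\bF(2)$ for all $n\ge0$.
\end{lem}

\begin{proof}
The numbers $y_n=\al e_n^+$ satisfy $y_0=1$ and $\al y_{n+1}=\al+\be_{n+1}y_n$. This gives $\De y_0=\be/\al$, the value of $z_0$, and, on taking second differences,
$$
\al z_{n+1}=\be_{n+3}z_n+2(2n+4+\be)\De y_n+2y_n.
$$
If $z_0,\dots,z_n\ge0$, then $\De y_n\ge\be/\al$ and $y_n\ge1$, so the last two terms add up to at least $2\be(\be+4)/\al+2\ge\al z_0$. By induction, $z_{n+1}\ge z_0+z_n\be_{n+3}/\al$ for all $n$. Consequently $z_n\ge z_0$ and $z_n\pi_{n+2}\ge z_0(\pi_2+\dots+\pi_{n+2})$. Adding $z_n\bF(n+3)\ge z_0\bF(n+3)$ completes the proof.
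\end{proof}

The sequence $e_i^-=\sum_{m\ge0}\al^m/(\be_i\cdots\be_{i+m})$ is also convex, since each term is a product of positive decreasing convex sequences. So \eqref{kernel} gives $\De^2K(i,j)\ge0$ for $j\ne i$. For $j=i$, \eqref{wronsk} at $i$ and $i+1$ gives
$$
0>\De e_{i+1}^-F(i)-\De e_{i-1}^+\bF(i+1)=\De^2K(i,i)=\De^2e_{i-1}^+\bF(i+1)-\frac1\al.
$$
Therefore
\begin{equation}\label{D2}
\al D_2(i)=\al\De^2g_{f_1}(i)+2-2z_{i-1}\bF(i+1),\qquad i\ge1.
\end{equation}
By Lemmas~\ref{lemg} and~\ref{lemconv}, $D_2(i)\le D_2(1)$. Solving \eqref{stein} for $i=0,1,2$ gives
$$
\al^3\De^2g_{f_1}(1)=2(\al+\be+\be^2)\mu-2\al(1+\be),
$$
so $D_2(1)$ is the right side of \eqref{est2}.

It remains to compare $D_2(1)$ with $\sup_f|\De^2g_f(0)|=D_1(1)$. From Lemma~\ref{lemg} and \eqref{balance},
$$
\al\De^2g_{f_1}(1)=\E\frac{2X}{(X+\be)(X+\be+1)},\quad
\frac{\bF(2)}\al=\sum_{k\ge1}\frac{\pi_k}{\be_{k+1}},\quad
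\frac{\bF(2)}{\al^2}=\sum_{k\ge0}\frac{\pi_k}{\be_{k+1}\be_{k+2}}.
$$
When these are substituted in \eqref{D2}, the terms with $k=0$ cancel, and $\al D_2(1)=\sum_{k\ge1}\pi_k\psi(k)$, where
$$
\psi(k)=2+\frac{2k}{(k+\be)(k+\be+1)}-\frac4{\be_{k+1}}-\frac{4\be(\be+1)}{\be_{k+1}\be_{k+2}}.
$$
We have $\psi(1)=1+\be/(3\be+6)$. For $k\ge2$, we have $\be_{k+2}\ge4(\be+1)$, and hence
$$
\be_{k+1}(\psi(k)-1)\ge(k+1)(k+\be)-4-\be\ge\be(k-1).
$$
Comparison with \eqref{D11} gives $\al D_2(1)\ge\al D_1(1)\ge\bF(1)$. This proves \eqref{est2} and the lower bound in \eqref{est3}.

For the upper bounds, note that
$$
\psi(k)-2\le u_\be(k):=\frac2{k+\be}\Big(\frac k{k+\be+1}-\frac2{k+1}\Big)_+ .
$$
This is decreasing in $\be$, and $u_0(k)=2(k-2)_+/(k(k+1))\le\frac15$. Hence $\al M_2\le\frac{11}5\bF(1)$. Put $\eta=\mu-2\bF(2)=\E(|X-2|;X\ge1)$, so that \eqref{est2} becomes
\begin{equation}\label{eta}
\al M_2=2+\frac2\al(\eta-1)+\frac{2\be}{\al^2}\{(\be+1)\eta-\al\}.
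\end{equation}
Letting $\be\downarrow0$ shows that $C_2\le\sup\al M_2\le2.2$. Summing the series at $\al=30$ gives $\E|X_{30}-2|=3.7477\ldots$, so $C_2>2.183$. We prove $\al M_2\le C_2$ in three cases.

If $\be\ge\frac14$, then $u_\be(k)<0.18$ for all $k$. For $k\ge7$ this follows from $u_0(k)\le\frac{10}{56}$, and for $k\le6$ from evaluating $u_{1/4}(k)$. So $\al M_2<2.18$.

If $\be<\frac14$ and $\al\le6$, then $\pi_3\le\pi_2$ and $\pi_{k+1}\le\pi_k/2$ for $k\ge3$. So $\bF(3)\le2\pi_2$, which gives $\bF(3)\le\frac23$ and $\al M_2\le2+\frac2{15}<2.18$.

Finally, let $\be<\frac14$ and $\al>6$. Then $(\be+1)\eta\le(\be+1)\mu\le\al$, trivially if $\mu<2$ and by \eqref{moments} otherwise. In view of \eqref{eta}, it suffices to prove $\eta\le\E|X_\al-2|$. Now $\eta\le\E(|X-2|\mid X\ge1)$, and the derivative of this conditional mean with respect to $\be$ is
$$
-\frac1{\bF(1)^2}\sum_{1\le j<k}\pi_j\pi_k\big(|k-2|-|j-2|\big)\sum_{r=j}^{k-1}\frac1{\be+r}.
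$$
The only negative summand is $-\pi_1\pi_2/(\be+1)$. It is outweighed by the summand $\pi_2\pi_3/(\be+2)$, because $\pi_3/\pi_1=\al^2/(6(\be+1)(\be+2))>2$. So the conditional mean decreases on $0<\be<\frac14$ from its limit $\E|X_\al-2|$.\qed

\subsection{The proof of Theorem~\ref{thm2}.}

We first study the Poisson factor at each site $i\ge1$, and then compare the PBD factor at $i$ with it. For $Y\sim\Pn(\la)$, let
$$
x_i(\la)=\E(Y-i\mid Y\ge i),\quad y_i(\la)=\E(i-Y\mid Y<i),\quad H_i(\la)=\frac2{1/x_i(\la)+1/y_i(\la)}.
$$
Put $\phi_i(\la)=H_i(\la)/\sqrt\la$ and $\Phi=\sup_i\phi_i$. For the Poisson distribution $\rho_\pm=1$, so \eqref{harm} gives $\la D_1(i)=H_i(\la)$ and $\Phi(\la)=\sqrt\la\,\tM_1(\la,0)$. Write $\nu_i=\sqrt{(i+1)^2-1/4}$.

\begin{lem}\label{lemphi}
For every $i\ge1$:
\begin{enumerate}
\item[(a)] $\phi_i(\la)\le\sqrt{2/\pi}\,(1+0.0177\la^{-1}+0.0084\la^{-2})$ for $\la\ge2.8$;
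\item[(b)] $\phi_i$ is increasing on $(0,\nu_i]$, and $\la\phi_i'(\la)\ge-0.116(\la-\nu_i)_+$ for $\la\ge2.8$;
\item[(c)] $\phi_{i+1}(\la)\ge\phi_i(\la)$ for $\la\ge i+2$;
\item[(d)] $x_i(\la)y_i(\la)\le\la$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\nu=i+1$. For $\Pn(\la)$, \eqref{wronsk} and \eqref{D1} give $D_1(i)=2T\De e_{i-1}^+$, and $e_n^+=\int_0^\infty(1+u)^ne^{-\la u}du$. In terms of the confluent hypergeometric functions,
$$
T=\frac{e^{-\la}\la^\nu}{\nu!}\,{}_1F_1(2;\nu+1;\la),\qquad
\De e_{i-1}^+=\int_0^\infty u(1+u)^{\nu-2}e^{-\la u}du=U(2,\nu+1,\la).
$$
The classical product formula for Whittaker functions [Gradshteyn \& Ryzhik~(2007), 6.669.4, in the limit of equal arguments] states that
$$
\frac{e^{-\la}\la^\nu}{\nu!}\,{}_1F_1(2;\nu+1;\la)\,U(2,\nu+1,\la)=\int_0^\infty e^{-\la\cosh u}\coth^{\nu-3}(u/2)\,I_\nu(\la\sinh u)\,du,
$$
where $I_\nu$ is the modified Bessel function. With $t=1/\cosh u$, this becomes
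\begin{equation}\label{skellam}
\phi_i(\la)=\sqrt{\frac2\pi}\int_0^1\sqrt{2\pi v}\,q_\nu\,\omega(t)\,dt,\qquad \omega(t)=\frac{1-t}{\sqrt t\,(1+t)^2},
\end{equation}
where $v=\la/t$, $z=\sqrt{v^2-\la^2}$ and
$$
q_k=e^{-v}\Big(\frac{1+t}{1-t}\Big)^{k/2}I_k(z).
$$
Note that $q_k=\P(N_+-N_-=k)$ for independent $N_\pm\sim\Pn((v\pm\la)/2)$. The substitution $t=u^2$ gives
\begin{equation}\label{omega}
\int_0^1\omega\,dt=1,\qquad\int_0^1t\omega\,dt=\pi-3,\qquad\int_0^1t^2\omega\,dt=\frac{19}3-2\pi.
\end{equation}

(a) By Fourier inversion, $q_\nu\le\pi^{-1}\int_0^\pi e^{-v(1-\cos u)}du=e^{-v}I_0(v)$. We claim that
\begin{equation}\label{I0}
A(v):=\sqrt{2\pi v}\,e^{-v}I_0(v)\le B(v):=1+\frac1{8v}+\frac1{6v^2},\qquad v\ge2.8.
\end{equation}
Let $Lh=h''+2h'+h/(4v^2)$. Bessel's equation gives $LA=0$, while $LB=(100-37v)/(96v^4)<0$ for $v\ge2.8$. Hence $\{e^{2v}B^2(A/B)'\}'=-e^{2v}A\,LB>0$, so $A/B$ has no local maximum on $(2.8,\infty)$. Since $A/B\to1$ at infinity and $A(2.8)=1.060\ldots<1.065<B(2.8)$, the claim follows. As $v\ge\la$, (a) follows from \eqref{skellam}--\eqref{I0}.

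(b) Let $h(z)=zI_\nu'(z)/I_\nu(z)+\frac12$ and $k(z)=\sqrt{z^2+\nu_i^2}$. The bound $h>k$ is of a well-known type [cf.\ Segura~(2011)]. To prove it, note that $zh'=z^2+\nu^2-(h-\frac12)^2$ and $h(0)>k(0)$. At a first point with $h=k$ we would have $zh'=k>z^2/k=zk'$, which is impossible. For fixed $t$, both $v$ and $z$ are proportional to $\la$. So the integrand $J$ in \eqref{skellam} satisfies
$$
\la\frac{\partial\log J}{\partial\la}=h(z)-v\ge\sqrt{z^2+\nu_i^2}-\sqrt{z^2+\la^2}.
$$
This is nonnegative if $\la\le\nu_i$. Otherwise it is at least $-(\la-\nu_i)t$, by the convexity of $u\mapsto\sqrt{z^2+u^2}$. We integrate over $t$, using \eqref{omega}, \eqref{I0} and $t^3\le t^2$. For $\la\ge2.8$,
$$
\sqrt{\frac2\pi}\int_0^1tB(\la/t)\omega\,dt\le\sqrt{\frac2\pi}\Big\{\pi-3+\Big(\frac{19}3-2\pi\Big)\Big(\frac1{8\la}+\frac1{6\la^2}\Big)\Big\}<0.116.
$$

(c) This is a version of the rule of Darroch~(1964) for the mode. The sequence $q_k$ is log-concave and satisfies $2kq_k=(v+\la)q_{k-1}-(v-\la)q_{k+1}$. If $q_{\nu+1}<q_\nu$, then also $q_{\nu+2}<q_{\nu+1}$, and the recursion gives $\nu+1>\la$. So $q_{\nu+1}\ge q_\nu$ for every $t$ when $\la\ge i+2$.

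(d) Apply $\E\{(Y-\la)f(Y)\}=\la\E\De f(Y)$ to $f(k)=(k-i)_+$ and to $f(k)=(i-k)_+$. This gives
$$
\E\{(Y-i)^2\mid Y\ge i\}-(\la-i)x_i=\la=\E\{(Y-i)^2\mid Y<i\}+(\la-i)y_i.
$$
By Jensen's inequality, $x_i-(\la-i)\le\la/x_i$ and $y_i+(\la-i)\le\la/y_i$. Adding these gives (d).
\end{proof}

\begin{lem}\label{lemPhi}
We have $\max\Phi=C_1$, and $H_i(\la)\le\sqrt{2\la/\pi}+0.02$ for all $i$ and $\la$. On $[2.8,\infty)$, $\Phi>0.76$ and $\la^{1/6}\Phi(\la)$ is increasing.
\end{lem}

\begin{proof}
By \eqref{D11}, $\phi_1(\la)=2(e^{-\la}+\la-1)\la^{-3/2}$. Its critical points are the positive zeros of $(3-\la)e^\la-3-2\la$. This function vanishes with its derivative at $0$, and is first convex and then concave. So it has one positive zero $\la_*$, and evaluation shows that $2.149<\la_*<2.15$. It follows that $C_1=4\sqrt{\la_*}/(3+2\la_*)\in(0.80344,0.80348)$. For $i\ge2$ we have $\nu_i>2.958$, so parts (a) and (b) of Lemma~\ref{lemphi} give
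$$
\sup\phi_i\le\sqrt{\frac2\pi}\Big(1+\frac{0.0177}{2.958}+\frac{0.0084}{2.958^2}\Big)<0.80343<C_1.
$$
The bound on $H_i$ follows from $\phi_i\le C_1$ for $\la\le3$, and from (a) for $\la>3$.

Let $\la\ge2.8$ and $i=\lfloor\la\rfloor\ge2$. When the Poisson mean is $i$, we have $P=Q=S=T=i\pi_i$ and $\pi_{i-1}=\pi_i$. So \eqref{D1} and Stirling's formula give
$$
\phi_i(i)=2\sqrt i\,e^{-i}i^i/i!\ge\sqrt{2/\pi}\,e^{-1/24}>0.765.
$$
As $i+1-\nu_i<0.05$, (b) yields $\Phi(\la)\ge\phi_i(\la)>0.76$.

Since $H_i\le2x_i\to0$ locally uniformly as $i\to\infty$, the function $\Phi$ is locally a maximum of finitely many smooth functions. Given $\la\ge2.8$, now let $i$ be the largest index with $\phi_i(\la)=\Phi(\la)$. By (c), $\la<i+2$, so $\la-\nu_i<1.064$. By (b),
$$
\la\phi_i'(\la)+\phi_i(\la)/6\ge-0.116\times1.064+0.76/6>0.
$$
Thus the continuous function $\la^{1/6}\Phi(\la)$ has a positive right derivative on $[2.8,\infty)$.
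\end{proof}

We return to the PBD distribution with $b>0$.

\begin{lem}\label{lemcomp}
Fix $i\ge1$, and put $c=1+b(i-1)$, $\la=a/c$, $x=x_i(\la)$ and $y=y_i(\la)$. There is a $\rho\in[1,2-1/c]$ such that
$$
\al D_1(i)\le\frac{1+\rho}{\rho/y+1/x}.
$$
\end{lem}

\begin{proof}
Let $\ep=1/(i+\be-1)$. Then $\ep\al=\la$, $\ep\be_k=k(1+\ep(k-i))$ and $\ep(i-1)=1-1/c$. For $k\le i$ we have $\pi_{k-1}/\pi_k\le k/\la$, so $m_-\le y$ by the likelihood ratio order. Put $\xi=1+\ep\E(X-i)_+^2/T\ge1+\ep$. Since $\ep(\be_k-\be_i)=(k-i)(1+\ep k)$, we have $1\le\ep\rho_-\le1+\ep i$ and $\ep\rho_+=\xi+\ep i$. So $r:=\rho_+/\rho_-$ lies in $[1,\xi+\ep i]$.

We claim that $\xi m_+\le x$. For $m\ge0$, let
$$
p_m=\prod_{j=1}^m\frac\la{i+j},\qquad\gamma_m=\prod_{j=1}^m\frac1{1+\ep j},\qquad Z_0=\sum_mp_m,\qquad Z=\sum_mp_m\gamma_m,
$$
so that $\pi_{i+m}/\pi_i=p_m\gamma_m$. By \eqref{balance}, $\E(\ep\be_X\mid X\ge i)=\la+i/Z$. This and its Poisson counterpart can be written as
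$$
\xi m_+=\la-i+i/Z-\ep im_+,\qquad x=\la-i+i/Z_0.
$$
Now $1-\gamma_m=\ep\sum_{j=1}^mj\gamma_j$ and $p_{j+m}\le p_jp_m$. Hence
$$
Z_0-Z=\ep\sum_{j\ge1}j\gamma_j\sum_{m\ge j}p_m\le\ep Z_0\sum_{j\ge1}j\gamma_jp_j=\ep Z_0Zm_+,
$$
which proves the claim.

By \eqref{harm}, $\al D_1(i)\le(1+r)/(r/y+\xi/x)$. If $1+r\le2\xi$, then both $r$ and $\xi$ are at least $(1+r)/2$, and we can take $\rho=1$. Otherwise take $\rho=(1+r)/\xi-1>1$. Then $\rho\le r/\xi$, which gives the stated bound, and $\rho\le(1+\ep i)/(1+\ep)\le2-1/c$.
\end{proof}

\noindent{\bf Completion of the proof.} The second inequality in \eqref{est4} and the case of equality follow from Lemma~\ref{lemPhi} and \eqref{BX}. For the first inequality, we must show that $\al D_1(i)/\sqrt a\le\Phi(a)$ for each $i\ge1$. With $\tau=x/y$, Lemma~\ref{lemcomp} gives
\begin{equation}\label{R}
\frac{\al D_1(i)}{\sqrt a}\le\frac R{\sqrt c}\,\phi_i(\la),\qquad R=\frac{(1+\rho)(1+\tau)}{2(1+\rho\tau)}.
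\end{equation}
Here $R$ is nonincreasing in $\tau$. By \eqref{elem}, $R\le(1+\rho)/2\le\sqrt c$ for all $\tau$, and $R\le1+(\rho-1)/3\le c^{1/3}$ for $\tau\ge\frac15$.

If $i=1$, then $\la=a$. If $a\le\nu_i$, then $\phi_i(\la)\le\phi_i(a)$ by Lemma~\ref{lemphi}(b). In both cases we are done, so assume that $i\ge2$ and $a>\nu_i>2.8$. If $\tau<\frac15$, then Lemmas~\ref{lemphi}(d) and~\ref{lemPhi} give
$$
\phi_i(\la)=\frac{2\sqrt\tau}{1+\tau}\sqrt{\frac{xy}\la}\le\frac{\sqrt5}3<0.76<\Phi(a).
$$
If $\tau\ge\frac15$, put $\la'=\max(\la,\nu_i)\le a$. By Lemmas~\ref{lemphi}(b) and~\ref{lemPhi}, the bound in \eqref{R} is at most
$$
(\la/a)^{1/6}\phi_i(\la)\le(\la'/a)^{1/6}\Phi(\la')\le\Phi(a).
$$
This completes the proof.\qed

\subsection{The proof of Theorem~\ref{thm3}.}

Let $V=\sqrt{\be^2+4\al}$, so that $s^2=\al/V$. By \eqref{moments}, $2\mu+\be\le1+\sqrt{(\be-1)^2+4\al}\le V+2$. Hence $\sigma^2\ge\al/(V+2)\ge s^2-\frac12$, and Lemma~\ref{lemlow} gives $\al M_1\ge\sqrt{2/\pi}\,s-2$.

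For the upper bound, fix $i\ge1$. We compare with a Poisson distribution again, but now we match the slope $v=\be_{i+1}-\be_i=2i+\be$ of the death rates. Put
$$
p=\lceil\be_i/v\rceil,\qquad v'=\be_i/p\le v,\qquad\la=\al/v',\qquad u=P/F(i-1).
$$
By \eqref{wronsk}, \eqref{D1} and Lemma~\ref{lemg},
\begin{equation}\label{split}
\al D_1(i)=\frac{2PT}{\al\pi_{i-1}}-\al\De g_{f_1}(i)\le\frac2{\rho_+/u+1/m_+}+1.
\end{equation}
Since $\be_{i+m}\ge\be_i+vm$, we have $\rho_+\ge v$ and $\al/\be_{i+m}\le\la/(p+m)$. The latter gives $m_+\le x_p(\la)$.

To estimate $u$, let $l_m=\pi_{i-m}/\pi_{i-1}$ for $1\le m\le i$. Then $l_1=1$, $l_{m+1}=l_m\be_{i-m}/\al$ and $u=\be_i-\al+\al/\sum l_m$. Define $\hat l_m$ by the same recursion, with $\be_{i-m}$ replaced by the smaller number $\hat\be_m=(\be_i-vm)_+$. Then $\hat l_m\le l_m$ and $\sum\hat\be_m\hat l_m=\al(\sum\hat l_m-1)$, so
$$
u\le\be_i-\al+\frac\al{\sum\hat l_m}=\frac{\sum(\be_i-\hat\be_m)\hat l_m}{\sum\hat l_m}\le v\,\frac{\sum m\hat l_m}{\sum\hat l_m}\le v\,y_p(\la).
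$$
The last step uses the likelihood ratio order and $\hat\be_m/\al\le(p-m)_+/\la$. Thus \eqref{split} gives $\al D_1(i)\le H+1$, where $H=H_p(\la)$, and it remains to show that $H\le\sqrt{2/\pi}\,s+2$. We use $v^2\ge\be^2+4\be_i$ and the bound $H\le\sqrt{2\la/\pi}+0.02$ of Lemma~\ref{lemPhi}.

If $\be_i>\al$, then $v\ge V$ and $\la\le\al/v+\al/\be_i\le s^2+1$, which is enough.

If $\be_i\le\al$, then $\la\ge p$ and $p-1<\be_i/\sqrt{\be^2+4\be_i}\le s^2$. Comparison with a geometric distribution gives $H\le2y_p(\la)\le2\la/(\la-p+1)$, that is, $\la(H-2)\le(p-1)H$. Hence, if $H>2$,
$$
(H-2)^2\le(H-0.02)^2\,\frac{H-2}H\le\frac2\pi\,\la\,\frac{H-2}H\le\frac2\pi s^2.
$$
This proves \eqref{est5}.\qed

\section*{References.}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Barbour, A.D., Gan, H.L. \& Xia, A. (2015). Stein factors for negative binomial approximation in Wasserstein distance. \emph{Bernoulli} {\bf 21}, 1002--1013.
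\item Barbour, A.D., Holst, L. \& Janson, S. (1992). \emph{Poisson Approximation}. Oxford University Press.
\item Barbour, A.D. \& Xia, A. (2006). On Stein's factors for Poisson approximation in Wasserstein distance. \emph{Bernoulli} {\bf 12}, 943--954.
\item Brown, T.C. \& Xia, A. (2001). Stein's method and birth-death processes. \emph{Ann. Probab.} {\bf 29}, 1373--1403.
\item Chen, L.H.Y. (1975). Poisson approximation for dependent trials. \emph{Ann. Probab.} {\bf 3}, 534--545.
\item Chen, L.H.Y., Goldstein, L. \& Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.
\item Cloez, B. \& Delplancke, C. (2019). Intertwinings and Stein's magic factors for birth-death processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 55}, 341--377.
\item Darroch, J.N. (1964). On the distribution of the number of successes in independent trials. \emph{Ann. Math. Statist.} {\bf 35}, 1317--1321.
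\item DeSalvo, S. (2026). Two moments suffice for Bessel approximation: conditioned differences, contingency tables, and probabilistic divide-and-conquer. arXiv:2611.00263.
\item Eichelsbacher, P. (2026). Stein solution factors via Mills ratios: affine birth rates and symmetric potential distributions. arXiv:2609.25380.
\item Gradshteyn, I.S. \& Ryzhik, I.M. (2007). \emph{Table of Integrals, Series, and Products}, 7th ed. Academic Press.
\item Liao, Z.-W., Ma, Y. \& Xia, A. (2020). On Stein's factors for Poisson approximation in Wasserstein distance with non-linear transportation costs. arXiv:2003.13976.
\item Segura, J. (2011). Bounds for ratios of modified Bessel functions and associated Tur\'an-type inequalities. \emph{J. Math. Anal. Appl.} {\bf 374}, 516--528.
\item Watson, G.N. (1944). \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed. Cambridge University Press.
\item Xia, A. \& Zhang, F. (2009). Polynomial birth-death distribution approximation in Wasserstein distance. \emph{J. Theoret. Probab.} {\bf 22}, 294--310. Numbering as in arXiv:0812.4847.
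\item Yuan, L. \& Kalbfleisch, J.D. (2000). On the Bessel distribution and related problems. \emph{Ann. Inst. Statist. Math.} {\bf 52}, 438--447.
\end{list}}

\end{document}
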